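\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newenvironment{proof}{\begin{IEEEproof}}{\end{IEEEproof}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\dE}{\mathbb E}
\newcommand{\dP}{\mathbb P}
\newcommand{\dR}{\mathbb R}
\allowdisplaybreaks

\begin{document}
\title{The Information Constrained Talagrand Inequality:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bai, Wu and \"Ozg\"ur bounded the quadratic cost of transporting a density on $\dR^n$ to the standard Gaussian measure when the mutual information of the coupling is limited. We prove their inequality from Fubini's theorem and the bound $e^x\ge 1+x$. The proof uses no Jacobian, change of variables formula, Stein's lemma or approximation, and it applies directly to every density with a finite second moment. The same computation gives the conditional version and the information density version, the latter with a better constant. We also give a separate short argument that uses no transport map at all and replaces the entropy power by the distortion-rate function.
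\end{abstract}

\section{Introduction}\label{S:Intro}
Optimal transport (OT) compares two probability measures through the cheapest way of coupling them. Following the work of Marton \cite{marton} and Talagrand \cite{talagrand}, bounds on this cost in terms of information measures have become a standard route to concentration of measure. This paper concerns one such bound, in which the coupling itself must obey an information constraint.

\subsection{Information Constrained Optimal Transport}
Let $\gamma=\mathcal N(0,I_n)$, and let $Z^n$ be a random vector in $\dR^n$ with a density and a finite second moment. For $R\in[0,\infty]$, put
\begin{equation}
W_2^2(P_{Z^n},\gamma;R)\triangleq\inf_{P\in\Pi(P_{Z^n},\gamma):\ I_P(Z^n;Y^n)\le R}\dE_P[\|Z^n-Y^n\|^2],\label{E:def}
\end{equation}
where $\Pi(P_{Z^n},\gamma)$ is the set of couplings of the two measures. The main result of Bai, Wu and \"Ozg\"ur \cite{bwo} is
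\begin{equation}
W_2^2(P_{Z^n},\gamma;R)\le \dE[\|Z^n\|^2]+n-2n\sqrt{\frac{1}{2\pi e}e^{\frac2n h(Z^n)}\left(1-e^{-\frac{2R}{n}}\right)}.\label{E:main}
\end{equation}
At $R=\infty$ this is the dimensional form \cite{bbg} of Talagrand's inequality $W_2^2\le 2D(P_{Z^n}\|\gamma)$. In \cite{bwo}, a conditional version of \eqref{E:main} is applied to Cover's relay channel problem, and a version that also constrains the information density is applied to concentration on the sphere.

Several proofs of \eqref{E:main} are known. The one in \cite{bwo}, which is the most direct, writes $Z^n$ as a differentiable one-to-one function of a Gaussian vector whose Jacobian has nonnegative eigenvalues, in the manner of Rioul \cite{rioul}. Stein's lemma turns the correlation into the trace of the Jacobian, the trace is compared with the determinant, and the change of variables formula turns the determinant into entropy. Such a map need not exist (see Appendix~\ref{A:Gap}), so a general density calls for an additional regularity or approximation argument.

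The other proofs rest on stronger results. Wang, Stavrou and Skoglund \cite{wss} use Brenier's theorem and the estimates of \cite{bgg}. Liu \cite{liu23} uses the method of types, sphere covering and a consequence of the Alexandrov--Fenchel inequality. The entropy power inequality for dependent vectors of Aras and Courtade \cite{ac}, derived from the forward-reverse Brascamp--Lieb inequalities, also implies \eqref{E:main}. One can also rescale Talagrand's inequality and add Gaussian noise, but this leaves the main work to the proof of Talagrand's inequality.

\subsection{Summary of Results}
Our proof, given in Section~\ref{S:TI}, rests on one scalar observation. Let $\varphi$ and $\Phi$ be the standard Gaussian density and cdf. If $Z$ has density $f$ and cdf $F$, and $G=\Phi^{-1}(F(Z))$, then Fubini's theorem gives
\begin{equation}
\dE[ZG]\ge \dE\left[\frac{\varphi(G)}{f(Z)}\right].\label{E:key}
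\end{equation}
The logarithm of the ratio has mean $h(Z)-h(G)$, so the entropy appears with no further work. In $n$ dimensions the logarithms add up by the chain rule for densities. This replaces the existence of a smooth map, Stein's lemma, the trace-determinant inequality and the change of variables formula. It yields all five transportation inequalities of \cite[Section II]{bwo} without assuming any transportation or functional inequality.

The ingredients have the following origins. Our coupling is the triangular coupling of \cite{bwo}, including its added noise, but we build it from $Z^n$ toward the Gaussian by Rosenblatt's transform \cite{rosenblatt}. The Fubini step is the one behind Hoeffding's covariance identity (see \cite{lehmann}). Rao, Chen, Vemuri and Wang \cite{rao} bounded an integral of a function of the cdf from below by a multiple of $e^{h(Z)}$, for cumulative residual entropy, and we use the same device. To our knowledge these steps have not been combined before to prove \eqref{E:main}.

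Section~\ref{S:TI} is complete by itself. Section~\ref{S:RD} is a supplement, which shows that \eqref{E:main} can also be proved with no transport map, as a consequence of the Shannon lower bound.

\section{Transportation Inequalities}\label{S:TI}
Logarithms are natural, and $\varphi_n$ is the density of $\gamma$. The Wasserstein distances in \cite{bwo} are defined for laws with finite second moments, and we assume $\dE[\|Z^n\|^2]<\infty$ throughout. The condition $P_{Z^n}\ll\gamma$ says that $Z^n$ has a density, and then $h(Z^n)\in[-\infty,\infty)$. We write
$$N(Z^n)\triangleq\frac{1}{2\pi e}e^{\frac2n h(Z^n)},\qquad \sigma\triangleq e^{-R/n},\qquad \rho\triangleq\sqrt{1-\sigma^2},$$
and define $N(Z^n|T)$ in the same way from $h(Z^n|T)$.

\subsection{Information Constraint}
\begin{theorem}[\cite{bwo}]\label{T:Info}
If $P_{Z^n}\ll\gamma$, then for every $R\in[0,\infty]$,
\begin{equation}
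W_2^2(P_{Z^n},\gamma;R)\le \dE[\|Z^n\|^2]+n-2n\rho\sqrt{N(Z^n)}.\label{E:Info}
\end{equation}
\end{theorem}

Equality holds for every isotropic Gaussian $P_{Z^n}$, as we check in Appendix~\ref{A:Tight}.

\subsection{Conditioning}
Given a pair $(T,Z^n)$, let $W_2^2(P_{Z^n|T},\gamma|P_T;R)$ be the infimum of $\dE[\|Z^n-Y^n\|^2]$ over all $Y^n\sim\gamma$ that are independent of $T$ and satisfy $I(Z^n;Y^n|T)\le R$.

\begin{theorem}[\cite{bwo}]\label{T:Cond}
If $P_{Z^n|T=t}\ll\gamma$ for all $t$, then for every $R\in[0,\infty]$,
$$W_2^2(P_{Z^n|T},\gamma|P_T;R)\le \dE[\|Z^n\|^2]+n-2n\rho\sqrt{N(Z^n|T)}.$$
\end{theorem}

\subsection{Information Density Constraint}
The information density of a coupling $P$ is $i_P=\ln\frac{dP}{d(P_{Z^n}\otimes\gamma)}$. Let $W_2^2(P_{Z^n},\gamma;R,\tau,\delta)$ be the infimum in \eqref{E:def} under the further requirement
$$\dP\big(|i_P(Z^n;Y^n)-I_P(Z^n;Y^n)|\le\tau\big)\ge 1-\delta.$$

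\begin{theorem}\label{T:Dens}
If $P_{Z^n}\ll\gamma$, then for all $R\in[0,\infty)$, $\tau>0$ and $\delta\ge n\rho^2/\tau^2$,
$$W_2^2(P_{Z^n},\gamma;R,\tau,\delta)\le \dE[\|Z^n\|^2]+n-2n\rho\sqrt{N(Z^n)}.$$
\end{theorem}

The statement in \cite{bwo} is the case $\delta=6n/\tau^2$.

\subsection{Proofs of the Transportation Inequalities}
We first prove \eqref{E:key}, with the conventions $\Phi^{-1}(0)=-\infty$, $\Phi^{-1}(1)=\infty$ and $\varphi(\pm\infty)=0$.

\begin{lemma}\label{L:scalar}
Let $Z$ be a real random variable with density $f$, cdf $F$ and a finite second moment. Let $g=\Phi^{-1}\circ F$ and $G=g(Z)$. Then $G\sim\mathcal N(0,1)$ and $\dE[ZG]\ge\dE[\varphi(G)/f(Z)]$.
\end{lemma}

\begin{proof}
Since $F$ is continuous, $F(Z)$ is uniform on $(0,1)$, so $G\sim\mathcal N(0,1)$. The event $\{G>g(z)\}$ is contained in $\{Z>z\}$, and both have probability $1-F(z)$, so they agree almost surely. Therefore
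\begin{align}
\dE[ZG]&=\int_{\dR}\dE[G\,\mathbf 1(Z>z)]\,dz\label{E:fubini}\\
&=\int_{\dR}\varphi(g(z))\,dz\label{E:tail}\\
&\ge\int_{\{f>0\}}\frac{\varphi(g(z))}{f(z)}f(z)\,dz=\dE\left[\frac{\varphi(G)}{f(Z)}\right].\label{E:drop}
\end{align}
Here \eqref{E:fubini} follows from $Z=\int_{\dR}(\mathbf 1(Z>z)-\mathbf 1(z<0))\,dz$, $\dE[G]=0$ and Fubini's theorem, which applies because $\dE|ZG|<\infty$; and \eqref{E:tail} follows from $\int_a^\infty y\varphi(y)\,dy=\varphi(a)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T:Info} and \ref{T:Dens}]
Factor the density of $Z^n$ as $f(z^n)=\prod_j f_j(z_j|z^{j-1})$, let $F_j$ be the corresponding conditional cdfs, and set
$$G_j=\Phi^{-1}\big(F_j(Z_j|Z^{j-1})\big),\qquad Y^n=\rho G^n+\sigma W^n,$$
where $W^n\sim\gamma$ is independent of $Z^n$. We apply Lemma~\ref{L:scalar} to the conditional law of $Z_j$ given $Z^{j-1}$. It shows that $G_j$ is standard Gaussian and independent of $Z^{j-1}$, hence of $G^{j-1}$. Thus $G^n\sim\gamma$ and $Y^n\sim\gamma$. It also shows that
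$$\dE[Z_jG_j]\ge\dE[e^{L_j}],\qquad\text{where } L_j=\ln\frac{\varphi(G_j)}{f_j(Z_j|Z^{j-1})}.$$

\emph{The cost.} Suppose that $h(Z^n)>-\infty$. The sum $\sum_jL_j=\ln\varphi_n(G^n)-\ln f(Z^n)$ has mean $h(Z^n)-h(G^n)=na$, where $a=\ln\sqrt{N(Z^n)}$. Since $e^x\ge e^a(1+x-a)$,
\begin{equation}
\dE[Z^n\cdot G^n]\ge\dE\Big[\sum_{j=1}^n e^{L_j}\Big]\ge e^a\,\dE\Big[n+\sum_{j=1}^nL_j-na\Big]=n\sqrt{N(Z^n)}.\label{E:corr}
\end{equation}
If $h(Z^n)=-\infty$, then $N(Z^n)=0$ and the first inequality already gives this bound. In both cases,
$$\dE[\|Z^n-Y^n\|^2]=\dE[\|Z^n\|^2]+n-2\rho\,\dE[Z^n\cdot G^n]\le\dE[\|Z^n\|^2]+n-2n\rho\sqrt{N(Z^n)}.$$

\emph{The constraints.} There is nothing to check if $R=\infty$. Otherwise, the law of $Y^n$ given $Z^n$ is $\mathcal N(\rho G^n,\sigma^2I_n)$, so
\begin{equation}
i_P(Z^n;Y^n)=\ln\frac{\sigma^{-n}\varphi_n(W^n)}{\varphi_n(Y^n)}=R+\frac12\sum_{j=1}^n(Y_j-W_j)(Y_j+W_j).\label{E:dens}
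\end{equation}
The $2n$ factors $Y_j\mp W_j$ are jointly Gaussian, centered and uncorrelated, with variances $2(1\mp\sigma)$. Hence \eqref{E:dens} has mean $R$ and variance $n\rho^2$. The mean gives Theorem~\ref{T:Info}, and Chebyshev's inequality gives Theorem~\ref{T:Dens}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Cond}]
Let $f(z^n|t)$ be the density of $(T,Z^n)$ with respect to the product of $P_T$ and Lebesgue measure. Repeat the construction with $(T,Z^{j-1})$ in place of $Z^{j-1}$, and with $W^n$ independent of $(T,Z^n)$. Each $G_j$ is now independent of $(T,Z^{j-1})$, so $Y^n\sim\gamma$ is independent of $T$. The mean of $\sum_jL_j$ is $h(Z^n|T)-h(G^n)$, so \eqref{E:corr} holds with $N(Z^n|T)$. For $R<\infty$ the conditional information density is again \eqref{E:dens}, so $I(Z^n;Y^n|T)=R$.
\end{proof}

To compare with \cite{bwo}, note that if the map $G^n\mapsto Z^n$ happens to be a diffeomorphism, then the $e^{L_j}$ are the diagonal entries of its Jacobian. The ratios $e^{L_j}$, however, are defined for every density, and Lemma~\ref{L:scalar} bounds them without inverting or differentiating any map.

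\section{A Proof Without Transport Maps}\label{S:RD}
In this section we drop the superscript $n$, and $Z$ need not have a density. Define the maximal correlation at rate $R$ and the distortion-rate function by
$$C(R)\triangleq\sup_{Y\sim\gamma:\ I(Z;Y)\le R}\dE[Z\cdot Y],\qquad D_Z(r)\triangleq\inf_{V:\ I(Z;V)\le r}\dE\big[\|Z-\dE[Z|V]\|^2\big].$$

\begin{theorem}\label{T:RD}
For every $Z$ with a finite second moment and every $R\in[0,\infty]$,
$$C(R)^2\ge2\int_0^RD_Z(r)\,dr.$$
\end{theorem}

When $Z$ has a density, the Shannon lower bound \cite{ct}, which follows from the maximum entropy property of the Gaussian, states that
\begin{equation}
D_Z(r)\ge nN(Z)e^{-2r/n}.\label{E:SLB}
\end{equation}
Integrating \eqref{E:SLB} gives $C(R)^2\ge n^2\rho^2N(Z)$, which is Theorem~\ref{T:Info}.

Liu \cite{liu26} has determined $C(R)$ up to universal constants by another rate-distortion integral. The point of Theorem~\ref{T:RD} is its constant, which is exact for isotropic Gaussian $Z$. The proof adds to $Y$ a small independent Gaussian vector correlated with the current estimation error. This is a one-step analogue of the stochastic proofs of Talagrand's inequality \cite{lehec,mikulincer}. Zadik \cite{zadik} also passes from estimation error to the rate-distortion function, in his proof of the majorizing measure theorem.

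\begin{lemma}\label{L:step}
Let $Y\sim\gamma$, $c=\dE[Z\cdot Y]$, $X=Z-\dE[Z|Y]$ and $m=\dE[\|X\|^2]$. If $m>0$, there are $Y_\epsilon\sim\gamma$ such that, as $\epsilon\downarrow0$,
$$\dE[Z\cdot Y_\epsilon]^2=c^2+\epsilon^2m^2+o(\epsilon^2),\qquad I(Z;Y_\epsilon)\le I(Z;Y)+\tfrac12\epsilon^2m+o(\epsilon^2).$$
\end{lemma}

\begin{proof}
Let $u(z,y,w)=\int\sin(\epsilon(z-z')\cdot w)\,P_{Z|Y=y}(dz')$. Then $|u|\le1$ and $u$ is odd in $w$, so given $(Z,Y)$ we may draw $V$ from the density $w\mapsto(1+u(Z,Y,w))\varphi_n(w)$. By antisymmetry in $(z,z')$, $u$ averages to zero over $z\sim P_{Z|Y=y}$. Hence $V\sim\gamma$ is independent of $Y$.

Let $W\sim\gamma$ be independent of $(Z,Y)$, and let $U=u(Z,Y,W)$. Then $U/\epsilon\to X\cdot W$ almost surely, and $|U|/\epsilon\le\|W\|(\|Z\|+\dE[\|Z\|\,|\,Y])$, which is square integrable. Dominated convergence gives
\begin{align*}
b\triangleq\dE[Z\cdot V]&=\dE[(Z\cdot W)U]=\epsilon m+o(\epsilon),\\
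I(Z;V|Y)&=\dE[(1+U)\ln(1+U)-U]=\tfrac12\epsilon^2m+o(\epsilon^2).
\end{align*}
The first line uses $\dE[Z\cdot X]=m$. The second uses $\dE[U]=0$ and the fact that $(1+u)\ln(1+u)-u$ lies in $[0,u^2]$ and equals $u^2/2+o(u^2)$ near zero.

Finally, put $Y_\epsilon=(cY+bV)/\sqrt{c^2+b^2}$. Then $Y_\epsilon\sim\gamma$ and $\dE[Z\cdot Y_\epsilon]=\sqrt{c^2+b^2}$, while data processing and the chain rule give $I(Z;Y_\epsilon)\le I(Z;Y)+I(Z;V|Y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:RD}]
By monotonicity we may take $R<\infty$. Fix $\theta\in(0,1)$, let $\Lambda(r)=2\theta\int_0^rD_Z(s)\,ds$, and maximize
$$\Psi=\dE[Z\cdot Y]^2-\Lambda(I(Z;Y))$$
over couplings with $I(Z;Y)\le R$. A maximizer exists. Indeed, $\Pi(P_Z,\gamma)$ is weakly compact, mutual information is weakly lower semicontinuous on it \cite[Section 1.4]{de}, and $\dE[Z\cdot Y]$ is continuous on it because $\dE[\|Z+Y\|^2]$ and $\dE[\|Z-Y\|^2]$ are both lower semicontinuous. The independent coupling shows that the maximum is nonnegative.

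Let $r=I(Z;Y)$ at a maximizer, and suppose that $r<R$ and $D_Z(r)>0$. Then $m\ge D_Z(r)>0$, and the coupling $(Z,Y_\epsilon)$ of Lemma~\ref{L:step} is feasible for small $\epsilon$. As $D_Z$ is nonincreasing, this coupling raises $\Psi$ by at least
$$\epsilon^2m^2-\theta D_Z(r)\epsilon^2m+o(\epsilon^2)\ge(1-\theta)\epsilon^2m^2+o(\epsilon^2),$$
a contradiction. Thus $r=R$ or $D_Z(r)=0$, and in either case $\Lambda(r)=\Lambda(R)$. Since $\Psi\ge0$ and $Y$ may be replaced by $-Y$, we get $C(R)^2\ge\Lambda(R)$. Letting $\theta\uparrow1$ finishes the proof.
\end{proof}

\appendices
\section{Equality for Isotropic Gaussians}\label{A:Tight}
Let $Z^n\sim\mathcal N(\mu,s^2I_n)$, so that $N(Z^n)=s^2$. Take any coupling with $I(Z^n;Y^n)\le R$, and write $\dE[Z^n\cdot Y^n]=nc$. The bound \eqref{E:SLB}, applied to the source $Y^n$, gives
$$n\sigma^2\le\dE\Big[\big\|Y^n-\tfrac{c}{s^2}(Z^n-\mu)\big\|^2\Big]=n\Big(1-\frac{c^2}{s^2}\Big).$$
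Hence $c\le\rho s$, which is the reverse of \eqref{E:Info}.

\section{A Density Without a Smooth Transport Map}\label{A:Gap}
Let $Z$ be uniform on $[-2,-1]\cup[1,2]$. A continuous map pushing $\mathcal N(0,1)$ forward to $P_Z$ would take values in $(-1,1)$ on a nonempty open set, which is impossible. The monotone map $q$ jumps by $2$ at the origin, and Stein's identity fails for it:
$$\dE[Gq(G)]=\dE[q'(G)]+2\varphi(0).$$
The extra term has the favorable sign, so the argument of \cite{bwo} can be repaired. In Lemma~\ref{L:scalar} this term needs no separate treatment, since it is the integral over $\{f=0\}$ that is dropped in \eqref{E:drop}.

\end{document}
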